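# Annealed Scores Do Not Accelerate Sampling under a Log-Sobolev Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a strongly log-concave target, access to the scores of all its Gaussian smoothings makes the cost of sampling logarithmic in the condition number $\kappa$. Wainwright (2025) proved this by a reduction to $O(\log\kappa)$ well-conditioned sub-problems, and asked whether the reduction extends to targets satisfying a log-Sobolev inequality (LSI). We show that the gain disappears entirely. Even when scores are superpolynomially accurate at every point and every noise level, sampling a $1$-smooth target with LSI constant $\kappa$ requires $\kappa/\operatorname{polylog}(\kappa)$ queries in dimension $\operatorname{poly}(\kappa)$. Up to subpolynomial factors, this is the known cost with gradients alone. The bound persists when a large batch of queries at one noise level counts as a single step. For scores that are accurate only in $L^2$, we show that $\sqrt d/\operatorname{polylog}(d)$ queries are necessary even when $\kappa=\operatorname{polylog}(d)$, matching the upper bound for arbitrary distributions. Both results use a random code that has good isoperimetry and also a sharp denoising transition.

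## 1 Introduction

Langevin samplers and diffusion samplers have different information about a target density $\pi\propto e^{-V}$ on $\mathbb R^d$. The former see the gradient $\nabla V$. The latter see the *annealed scores* $\nabla\log\pi_t$, where $\pi_t=\pi*N(0,tI)$ and the noise level $t\ge0$ is arbitrary. This paper asks how much the additional information is worth.

**Scores and conditioning:** For strongly log-concave targets it is worth a great deal. Wainwright (2025) showed that annealed scores reduce sampling at condition number $\kappa$ to at most $2+\log_2\kappa$ sub-problems of condition number $2$. The number of sub-problems does not depend on the dimension, and it is now known that each can be solved to constant accuracy with $d^{o(1)}$ gradient queries (OpenAI, 2026).

**From convexity to isoperimetry:** Much of the theory of log-concave sampling needs only a log-Sobolev inequality, with the LSI constant in the role of $\kappa$. Wainwright (2025, Sections 2.2.3 and 4) asked whether his reduction is also of this kind. It is a plausible conjecture, because an annealed score averages over the whole space and so sees mass that a gradient would miss.

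**Our contributions:** We prove two lower bounds, each nearly matched by a known algorithm.

- Theorem 1 concerns scores that are accurate *everywhere*. It shows that $\widetilde\Omega(\kappa)$ queries are needed under an LSI. Consequently, a reduction to well-conditioned sub-problems needs $\widetilde\Omega(\kappa)$ of them.
- Theorem 2 concerns the standard model of *learned* scores, which are accurate in $L^2$. It shows that $\widetilde\Omega(\sqrt d)$ queries are needed even when $\kappa$ is polylogarithmic. In this model, smoothness and isoperimetry together give no polynomial improvement over arbitrary distributions.

Both theorems concern oracles with a superpolynomially small but nonzero error. We do not treat algorithms that read infinitely many digits of a score.

### 1.1 Related work

Under an LSI, Guo et al. (2026) sample with $\kappa(\kappa d)^{o(1)}$ gradient queries, and Anari, Chewi and Vuong (2024) use $\kappa\operatorname{polylog}(\kappa d)$ rounds of parallel gradient queries. Zhou and Suzuki (2026) prove an $\Omega(\kappa)$ lower bound for first-order oracles by hiding mass in angular caps, and Zou and Wang (2026) study the dimension dependence at fixed $\kappa$. These lower bounds do not allow annealed scores. Liu (2026) studies the benefit of annealed scores for Gaussian targets.

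For general targets and $L^2$-accurate scores, Xun and Price (2026) proved a $\widetilde\Omega(\sqrt d)$ lower bound, which was matched by Chen et al. (2026) and Wang and Zhang (2026). Kou and Wang (2026) give parallel lower bounds. These arguments use score estimates that are wrong at atypical points. The targets of Xun and Price are smoothed discrete codes, which have poor isoperimetry.

We borrow several ideas:

- The hidden critical noise level in Theorem 2 is from Xun and Price (2026).
- Products of codes with different thresholds appear in Anari, Gao and Rubinstein (2024) and Kou and Wang (2026).
- Our chain is a variant of the zero-chain of Carmon et al. (2020). See Yue, Fang and Lin (2023) for chains under the Polyak–Łojasiewicz condition.
- Gated Gaussian fields are used by Zhou and Suzuki (2026).
- Our threshold analysis is related to noise conditioning (Perry, Wein and Bandeira, 2020), to all-or-nothing transitions (Niles-Weed and Zadik, 2020), and to the use of concentration to boost second-moment bounds (Talagrand, 2011).
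- Our proof of the LSI follows the Lyapunov approach of Cattiaux et al. (2009).

Ghio et al. (2024) argued, using statistical physics, that a denoising transition can occur where Langevin dynamics is efficient.

### 1.2 Posterior structure of annealed scores

Let $X\sim\pi$ and $Y=X+\sqrt t\,W$, with $W$ standard Gaussian. Tweedie's formulas read
$$
\nabla\log\pi_t(Y)=\frac{\mathbb E[X\mid Y]-Y}{t}=\mathbb E[\nabla\log\pi(X)\mid Y],\qquad
\nabla^2\log\pi_t(Y)=\frac{\operatorname{cov}(W\mid Y)-I}{t}. \tag{1}
$$
A query therefore returns a posterior mean. To hide information from an everywhere-accurate oracle, we must control the posterior at *every* $Y$, including points chosen by an adversary.

We write $\gamma_t$ for the density of $N(0,tI)$ in any dimension, and $\gamma=\gamma_1$. Let $\mathcal P(d,\kappa)$ be the class of densities $\pi\propto e^{-V}$ on $\mathbb R^d$ with $V$ smooth and
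$$
\|\nabla^2V\|_{\rm op}\le1,\qquad \mathbb E_\pi|X|^2\le\kappa d,\qquad \operatorname{Ent}_\pi(f^2)\le2\kappa\,\mathbb E_\pi|\nabla f|^2\quad\text{for all smooth }f .
$$
The last condition says that the LSI constant is at most $\kappa$. Samplers may be randomized and adaptive, and their computation is unrestricted. The standard facts that we use are listed as (F1)–(F4) in Appendix C.

## 2 Statement of main results

Throughout, $A$ is a sufficiently large universal constant. The integer $b$ measures the precision of the oracle.

### 2.1 No acceleration from everywhere-accurate scores

**Oracle model:** On a query $(Y,t)\in\mathbb R^d\times[0,\infty)$, the *$b$-precise oracle* returns the true values of $\log(e^{-V}*\gamma_t)(Y)$ and $\nabla\log\pi_t(Y)$, with independent $N(0,e^{-2b})$ noise added to each coordinate. The noise is not adversarial. In one *round*, the sampler chooses a noise level $t$ and queries up to $e^b$ points at that level. A sampler that makes $Q$ queries uses at most $Q$ rounds.

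> **Theorem 1 (Linear dependence on the LSI constant).** Let $\kappa\ge2$, $A\log\kappa\le b\le\kappa^{1/A}$ and $d\ge\kappa^{41}$. For every sampler that uses at most $\kappa/b^A$ rounds of the $b$-precise oracle, there is a target $\pi\in\mathcal P(d,\kappa)$ on which its total variation error is at least $0.99$. This target can be taken to have Poincaré constant at most $b^A$.

#### 2.1.1 Some consequences

**The exponent of $\kappa$ is optimal:** Take $d$ polynomial in $\kappa$ and $b=\lceil\log^2\kappa\rceil$. The oracle error is then superpolynomially small, and the lower bound is $\kappa/\operatorname{polylog}(\kappa)$. The sampler of Anari, Chewi and Vuong (2024) attains this number of rounds up to logarithms. It queries only $t=0$ and tolerates gradient errors of inverse-polynomial size. Likewise, Guo et al. (2026) need only $\kappa^{1+o(1)}$ exact gradient queries in total. The lower bound remains $\kappa^{1-o(1)}$ for every larger $b=\kappa^{o(1)}$.

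**There is no short reduction:** Suppose that a scheme samples from $\pi$ by solving $K$ adaptively chosen sub-problems, each a marginal $\pi_t$ or a backward conditional. The score of such a sub-problem is an annealed score at a single level plus an explicit linear term. Suppose also that the sub-problems have polylogarithmic LSI condition numbers, with polynomially bounded scales and initial divergences. The parallel sampler above then solves each in polylogarithmically many rounds. Theorem 1 therefore forces $K\ge\kappa/\operatorname{polylog}(\kappa)$, whereas $2+\log_2\kappa$ suffices under strong log-concavity.

**Poincaré targets:** Taking $\kappa=d^{1/41}$ shows that polynomially many queries in $d$ are needed even for $1$-smooth targets with Poincaré constant $\operatorname{polylog}(d)$.

### 2.2 Learned scores

Now the sampler may evaluate fixed functions $\hat s_t$, for $t\ge0$, which satisfy
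$$
\|\hat s_t-\nabla\log\pi_t\|_{L^2(\pi_t)}\le e^{-b}/\sqrt{1+t}\qquad\text{for all }t\ge0. \tag{2}
$$

> **Theorem 2 (The $\sqrt d$ barrier under isoperimetry).** Let $d\ge2$ and $A\log d\le b\le d^{1/A}$. For every sampler that makes at most $\sqrt d/b^2$ queries, there are a target $\pi\in\mathcal P(d,b^A)$ and estimates satisfying (2) on which its total variation error is at least $0.99$.

For the converse, apply the sampler of Chen et al. (2026, Theorem 1.1) after rescaling. Smoothness makes the early stopping error negligible. At polynomially small score error, that sampler uses $\sqrt d\operatorname{polylog}(\kappa d)$ queries on $\mathcal P(d,\kappa)$.

Thus polylogarithmic dependence on $\kappa$ is available at the price of a factor $\sqrt d$, for reasons unrelated to the LSI. Theorem 2 shows that with learned scores this price cannot be lowered: the complexity is $\widetilde\Theta(\sqrt d)$ throughout the range $\operatorname{polylog}(d)\le\kappa\le\operatorname{poly}(d)$. Yet the targets in Theorem 2, for polylogarithmic $b$, can be sampled with $d^{o(1)}$ exact gradient queries (Guo et al., 2026).

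## 3 Proofs of the theorems

We state the main lemmas here and deduce both theorems from them. The lemmas are proved in the appendices.

### 3.1 A connected random code

Let $k$ be an even integer with $C_0\log k\le b\le k^{1/C_0}$, and set
$$
D=bk,\qquad p=b^{C_1},\qquad S=k\log p,\qquad B=b\sqrt D .
$$
We fix small constants $\epsilon_0,\delta_0$ and large constants $C_1\ge6$, $C_0$, $A$, in that order. The letters $c,C$ denote positive universal constants that do not depend on $C_0$ or $A$. The notation $o(1)$ refers to $b\to\infty$, uniformly in everything else. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$.

Let $T:\mathbb R^k\to\mathbb R^D$ have independent centered Gaussian coordinates with covariance $\rho(z-\tilde z)$, where
$$
\rho(u)=\exp(-p|u|^2/2k).
$$
Given $a\in[0,\frac12]$ and $\sigma^2=1-a^2$, let $\tilde\mu$ be the law of $X=(z,x)=(z,\,aT(z)+\sigma g)$, where $(z,g)\sim\gamma$. To obtain a globally bounded Hessian, we truncate:
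$$
g(X)=\frac{x-a\,\chi(|X|^2/B^2)\,T(z)}{\sigma},\qquad \mu(X)\propto\exp\Big(-\frac{|z|^2+|g(X)|^2}{2}\Big).
$$

> **Lemma 1 (Regularity).** With probability at least $1-e^{-D}$,
> $$|\partial_u^jT(z)|\le C\sqrt D\,(p/k)^{j/2}\qquad\text{for all }|z|\le B,\ |u|=1,\ j\in\{0,1,2\}.\tag{3}$$
> On this event:
>
> (a) We have $\mu\propto e^{U_0}N(0,\Sigma)$, where $\Sigma=\operatorname{diag}(I_k,\sigma^2I_D)$, $|U_0|\le CB\sqrt D$, $|\nabla U_0|\le b^C\sqrt k$ and $\|\nabla^2U_0\|_{\rm op}\le b^C$.
>
> (b) The map $X\mapsto(z,g(X))$ is a diffeomorphism. It and its inverse are $b^C$-Lipschitz, and its Jacobian determinant varies by a factor of at most $3$. Hence $\mu$ has LSI constant at most $b^C$.
>
> (c) We have $\operatorname{TV}(\mu,\tilde\mu)\le e^{-k}$.

We next describe the posterior of $z$. Write $z=(z',v)$ with $z',v\in\mathbb R^{k/2}$. Call two points *neighbors*, written $z\sim\tilde z$, if $|z'-\tilde z'|^2\le k/100$.

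Fix $y\in\mathbb R^D$, a Gaussian $P=N(h,\tau I_k)$, and $\beta\in[0,\sqrt{5S}]$. With $\alpha=\beta/\sqrt D=o(1)$, define
$$
\ell_\beta(z)=\frac{\gamma_{1-\alpha^2}(y-\alpha T(z))}{\gamma(y)}=\frac{\gamma_{1-\alpha^2}(T(z)-\alpha y)}{\gamma(T(z))},
$$
$$
L=\int\ell_\beta\,dP,\qquad L_2=\iint_{z\sim\tilde z}\ell_\beta(z)\ell_\beta(\tilde z)\,dP\,dP,
$$
$$
\operatorname{Typ}(\beta,r)=\big\{z:\ |\langle y,T(z)\rangle-\alpha D|\le r\sqrt D,\ \ \big||T(z)|^2-D\big|\le r\sqrt D\big\}.
$$

> **Lemma 2 (Sharp transition).** There is a differentiable function $\beta_*$ on $[\frac12,1]$, with $\beta_*^2=(1+o(1))S$ and $(\log\beta_*)'=o(1)$, for which the following holds. Let $\tau\in[\frac12,1]$, $b/\sqrt k\le\omega\le\delta_0$ and $\big||y|-\sqrt D\big|\le b$. Expectations are over $T$.
>
> (a) If $\beta\le(1-\omega)\beta_*(\tau)$, then $\mathbb E[L_2/L]\le e^{-c\omega^2k}$ and $\mathbb E(\sqrt L-1)^2\le e^{-cb^2}$.
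>
> (b) If $\beta\ge(1+\omega)\beta_*(\tau)$, then $\mathbb E\min(L,1)\le e^{-cb^2}$.
>
> (c) If $|y|^2=D$, $\beta=(1+\omega)\beta_*(\tau)$ and $r\le\omega\sqrt k$, then $\int_{\operatorname{Typ}(\beta,r)}\ell_\beta\,dP\le e^{-10\omega^2S}$ with probability at least $0.9$.
>
> (d) If $|y|^2=D$, $\beta^2\ge(1+\delta_0)S$ and $r\le\sqrt k$, then $\operatorname{Typ}(\beta,r)\cap\{|z|^2\le D\}$ is empty with probability at least $0.9$.

For a query $Y=(Y_z,Y_x)$ at level $t$, a Gaussian computation gives $\tilde\mu_t(Y)/\gamma_{1+t}(Y)=L$, with parameters
$$
h=\frac{Y_z}{1+t},\qquad y=\frac{Y_x}{\sqrt{1+t}},\qquad \tau(t)=\frac t{1+t},\qquad \beta(t)=a\sqrt{\frac D{1+t}}. \tag{4}
$$
Given $t_*\in[2,3]$, we choose $a$ so that $\beta(t_*)=\beta_*(\tau(t_*))$. Then $\beta(t)^2\le5S$ for all $t\ge0$. The logarithm of the ratio $\beta(t)/\beta_*(\tau(t))$ is decreasing for $t\ge1$, with derivative at most $-1/11$ on $[1,4]$. Therefore
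$$
\text{the ratio is at most }1-\omega\text{ if }t\ge t_*+20\omega,\quad\text{and at least }1+\omega\text{ if }1\le t\le t_*-20\omega. \tag{5}
$$

### 3.2 Proof of Theorem 1

The construction has three parts.

1. *A gate.* We place hidden information only at typical points of the code.
2. *A chain.* The information is a chain of $N$ links whose directions depend on $z$. Above the critical noise level, these directions average out. Below it, the posterior leaves the gate, apart from a few small balls. Each ball reveals only the next link.
3. *A product.* We take $N$ copies with different critical noise levels. A sampler with fewer than $N$ rounds misses one of these levels, and cannot finish the corresponding chain.

Let $N$ be even, and set $k=N^{40}$ and $t_*=3$. Every fixed power of $b$ is then at most $N^{0.1}$. The *critical window* is $\mathcal W=\{t:|t-3|<20/N^2\}$.

#### 3.2.1 Control of every posterior

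Define the statistics
$$
(s_1,s_2,s_3)=\big(|g|^2-D,\ \langle g,T(z)\rangle,\ |T(z)|^2-D\big),
$$
where $g=g(X)$. The gate and a set containing its support are
$$
\theta(X)=\chi\Big(\frac{|z|^2}D\Big)\prod_{j=1}^3\chi\Big(\frac{s_j}{N^2\sqrt D}\Big),\qquad
\Gamma=\big\{|z|^2\le D,\ \max_j|s_j|\le N^2\sqrt D\big\}.
$$
On $\Gamma$ we have $|X|\le4\sqrt D$, so the truncation is inactive there.

> **Lemma 3 (Uniform posterior structure).** There is a realization of $T$ that satisfies (3), satisfies
> $$\gamma\big\{(z,g):\ |z|^2>D/4\ \text{ or }\ \max_j|s_j|>N^2\sqrt D/4\big\}\le e^{-cN^4},\tag{6}$$
> and has the following property. Let $Y$ be arbitrary, let $t>0$ lie outside $\mathcal W$, and let $\nu$ be the law of $X\sim\mu$ given $X+\sqrt tW=Y$. Then there is a union $\mathcal B$ of at most $2k^2$ balls of radius $\sqrt{bk/p}$ such that the set $\Gamma'=\Gamma\cap\{z\notin\mathcal B\}$ satisfies
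> $$(\nu\otimes\nu)\{X,\tilde X\in\Gamma',\ z\sim\tilde z\}\le e^{-cN^4}.\tag{7}$$

We fix such a $T$. The sampler is allowed to know it.

#### 3.2.2 The hidden chain

Let $G(z')$ be a $(k/2)\times N$ matrix whose entries are independent centered Gaussian fields with covariance $\frac2k\exp(-b^2|z'-\tilde z'|^2/2k)$. Set
$$
F(z)=G(z')^\top v\in\mathbb R^N .
$$
Fix smooth nondecreasing functions $\psi$ and $\phi$ such that:

- $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$;
- $\phi=0$ on $(-\infty,-2]$, $\phi'\le4$ everywhere, $\phi'=4$ on $[-1,6]$, and $\phi'=0$ on $[7,\infty)$.

With the convention $\psi(\xi_0/N)=1$, define
$$
H(\xi)=N^2\sum_{i=1}^N\psi(\xi_{i-1}/N)\,\phi(\xi_i/N),\qquad U=\theta\cdot H(F),\qquad \pi^G\propto e^{U}\mu .
$$
Note that $0\le H\le CN^3$, $|\nabla H|^2\le CN^3$ and $\|\nabla^2H\|_{\rm op}\le C$.

> **Lemma 4 (Isoperimetry).** With probability at least $1-e^{-N}$ over $G$, the measure $\pi^G$ satisfies $\|\nabla^2\log\pi^G\|_{\rm op}\le b^C$ and $\mathbb E|X|^2\le b^Ck$. On the same event, its Poincaré constant is at most $b^C$, its LSI constant is at most $b^CN$, and the set $\mathcal S=\Gamma\cap\{F_N\ge N\}$ has mass at least $1-C/N^3$.

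Let $\mathcal F_j$ be generated by the first $j$ columns of $G$. Let $\mathsf A(Y,t)$ consist of the value and gradient of $\log(e^U\mu*\gamma_t)$ at $Y$.

> **Lemma 5 (One link per round).** Let $0\le j<N$, and let $(Y,t)$ be $\mathcal F_j$-measurable with $t\notin\mathcal W$. There is an $\mathcal F_{j+1}$-measurable $\hat{\mathsf A}$ such that
> $$\mathbb P\big(|\mathsf A(Y,t)-\hat{\mathsf A}|>e^{-4b}\big)\le e^{-4b}.$$

#### 3.2.3 Combining the pieces

Take independent copies $G^{(1)},\dots,G^{(N)}$ of $G$. Let $\pi$ be the product of the measures $\pi^{G^{(i)}}$, with block $i$ dilated by $\lambda_i$, where $\lambda_i^2=b^C(1+i/N)$. Pad with standard Gaussian coordinates to reach dimension $d$.

Let $N$ be the largest even integer below $\kappa/b^{C'}$, for a large enough constant $C'$. Then $N(k+D)\le\kappa^{41}$ and $\kappa/b^A<N$. By Lemma 4 and tensorization, with probability at least $1-Ne^{-N}$ the target lies in $\mathcal P(d,\kappa)$ and has Poincaré constant at most $b^A$. On this event, it gives mass at least $1-C/N^2$ to the set $\mathcal S^*$ on which every block lies in its dilated copy of $\mathcal S$.

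A query at level $t$ queries block $i$ at level $t/\lambda_i^2$. The windows $\lambda_i^2\mathcal W$ are pairwise disjoint. Since there are at most $N-1$ rounds, every run misses the window of some block.

Fix $i$, and stop the run if it enters window $i$. Define an auxiliary run in which, during round $j+1$, the contribution of block $i$ is replaced by $\hat{\mathsf A}$ before the oracle noise is added. By induction, its queries in round $j+1$ depend on $G^{(i)}$ only through the first $j$ columns. Hence Lemma 5 applies, conditionally on all the other randomness.

Dilation only shrinks the error $|\mathsf A-\hat{\mathsf A}|$. Each replacement therefore changes the law of a noisy answer by at most $\min(1,e^b|\mathsf A-\hat{\mathsf A}|)$ in total variation. So the two stopped runs can be coupled to agree, except with probability $Ne^b(e^{-3b}+e^{-4b})\le e^{-b}$.

The output of the auxiliary run is independent of the last column of $G^{(i)}$. At any fixed point of $\Gamma$, the variable $F_N$ is a centered Gaussian with variance at most $2b$. Hence block $i$ of this output lies in its copy of $\mathcal S$ with probability at most $e^{-N^2/4b}$.

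A union bound over $i$ shows that the true output lies in $\mathcal S^*$ with probability at most $N(e^{-b}+e^{-N^2/4b})=o(1)$. Some realization of the fields therefore gives an admissible target with total variation error at least $0.99$. ∎

### 3.3 Proof of Theorem 2

Choose an even $k$ with $d/4b\le k\le d/2b$. Draw $t_*$ uniformly from $[2,3]$, and draw $T$ independently. Both are now hidden from the sampler. The target is $\mu$. By Lemma 1, a fixed dilation and Gaussian padding put it in $\mathcal P(d,b^A)$. These operations preserve (2), so we ignore them.

Set $\omega=b/\sqrt k$, $t_\pm=t_*\pm20\omega$, and $L^{(t)}=\tilde\mu_t/\gamma_{1+t}$. If $Y\sim\gamma_{1+t}$, the vector $y$ in (4) meets the hypothesis of Lemma 2 except with probability $e^{-cb^2}$. Apply Lemma 2(a,b) at $t_\pm$, using (5), and then Markov's inequality. With probability $1-o(1)$ over $T$, we obtain
$$
\operatorname{TV}(\tilde\mu_t,\gamma_{1+t})\le e^{-cb^2}\ \ (t\ge t_+),\qquad
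\int\min(\tilde\mu_t,\gamma_{1+t})\le e^{-cb^2}\ \ (t\le t_-). \tag{8}
$$
Here data processing extends the bounds from $t_\pm$ to the stated ranges.

Define $\hat s_t(Y)=-Y/(1+t)$ if $t>t_+$, or if $t<t_-$ and $L^{(t)}(Y)\le e^b$. In all other cases let $\hat s_t$ be the true score of $\mu_t$.

**Accuracy:** Let $u=\log(\mu_t/\gamma_{1+t})$. By (1) and Lemma 1, both $|\nabla u|^2$ and $|\nabla\log\mu_t|^2$ have $L^2(\mu_t)$ norm at most $k^C/(1+t)$. For $t\ge1$, so does $\Delta u$.

For $t<t_-$, the bound (8) and Lemma 1(c) give $\mu_t(L^{(t)}\le e^b)\le e^{-cb^2}$. Cauchy–Schwarz then gives (2).

For $t>t_+$, put $\varphi=\tanh(u/2)=(\mu_t-\gamma_{1+t})/(\mu_t+\gamma_{1+t})$. Then $\mathbb E_{\mu_t}\varphi^2\le2\operatorname{TV}(\mu_t,\gamma_{1+t})\le e^{-cb^2}$. Integration by parts yields
$$
\mathbb E_{\mu_t}|\nabla u|^2=\mathbb E_{\mu_t}\big[\varphi^2|\nabla u|^2\big]-2\,\mathbb E_{\mu_t}\big[\varphi\,(\Delta u+\langle\nabla u,\nabla\log\mu_t\rangle)\big],
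$$
and Cauchy–Schwarz again gives (2).

**Completing the proof:** Run the sampler with the answers $-Y/(1+t)$. The resulting queries and output are independent of $(t_*,T)$. Since $\mathbb E_TL^{(t)}(Y)=1$, each answer differs from $\hat s_t(Y)$ with probability at most $40\omega+e^{-b}$. Summed over $\sqrt d/b^2$ queries, this is $O(b^{-1/2})$.

The output of this run lies in $\{L^{(0)}\le e^b\}$ except with probability $e^{-b}$. By (8), that set has target mass at most $e^{-cb^2}$. Averaging over $(t_*,T)$ completes the proof. ∎

## 4 Discussion

The logarithmic dependence on conditioning that annealed scores provide does not follow from isoperimetry. An LSI controls the mixing of local dynamics, but it permits sharp transitions in the denoising posterior. Once such transitions exist, the useful global information can be confined to many narrow ranges of noise levels, and collecting it costs as much as running Langevin dynamics.

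Three questions remain open.

- Does Theorem 1 hold at infinite precision?
- Does it hold when one round may use many noise levels?
- How small can the dimension be? We did not optimize the exponent $41$, and the $\widetilde O(\sqrt d)$ upper bound shows that it cannot go below $2$.

## Appendix A. Auxiliary results on the random code

### A.1 Proof of Lemma 1

Consider the Gaussian process $(k/p)^{j/2}\langle e,\partial_u^jT(z)\rangle$, indexed by unit vectors $e,u$ and by $|z|\le B$. It has bounded variance, and its canonical metric is $C$-Lipschitz in $(e,u,z\sqrt{p/k})$. By (F2), its expected supremum is at most $C\sqrt{D+k\log(bp)}\le C\sqrt D$. Now (F1) gives (3).

Write $\zeta=\chi(|X|^2/B^2)$. Part (a) follows by differentiating
$$
U_0=\sigma^{-2}\big(a\zeta\langle x,T\rangle-\tfrac12a^2\zeta^2|T|^2\big).
$$
For (b), the map $x\mapsto a\zeta T(z)$ has a rank-one Jacobian of norm at most $C\sqrt D/B\le\frac12$. It is $b^C$-Lipschitz in $z$. This gives the claims about the diffeomorphism, and (F4) gives the LSI.

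For (c), the two densities are proportional on $\{|X|\le B/2\}$. Under either parametrization, this set contains $\{|(z,g)|\le B/4\}$. Its complement thus has mass at most $e^{-2k}$ under either measure. ∎

### A.2 Proof of Lemma 2

**The planted model:** Since $\mathbb E\ell_\beta(z)=1$, we may draw $z^*\sim P$ independently of $T$ and reweight by $\ell_\beta(z^*)$. Call the resulting law $\mathbb P_*$. Under it, $T$ has density $L$ with respect to its original law, and $z^*$ given $T$ has law $\ell_\beta P/L$. By stationarity,
$$
z^*=h+\sqrt\tau\,\xi,\qquad T(z^*+u)=\rho(u)\big(\alpha y+\sqrt{1-\alpha^2}\,w\big)+T^\perp(u). \tag{9}
$$
Here $\xi$ and $w$ are standard Gaussian, the field $T^\perp$ has the law of $T(\cdot)-\rho(\cdot)T(0)$, and the three are independent. Explicitly,
$$
\log\ell_\beta=\frac{2\alpha\langle y,T\rangle-\alpha^2(|T|^2+|y|^2)}{2(1-\alpha^2)}-\frac D2\log(1-\alpha^2). \tag{10}
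$$
Let $\mathcal N=\{u:|u|^2\le\epsilon_0k/p\}$, so that $1-\rho^2\le\epsilon_0$ on $\mathcal N$. Define the local log-mass
$$
\Xi=\log\int_{\mathcal N}\ell_\beta(z^*+u)\,\gamma_\tau(\sqrt\tau\xi+u)\,du\ \le\ \log L .
$$

**Concentration:** Let $\mathcal K$ be the convex set on which $|\xi|^2\le\epsilon_0S$, $|w|\le2\sqrt D$ and $\sup_{\mathcal N}|T^\perp|\le C\sqrt D$. Since $k=o(S)$ and $S=o(D)$, its complement has probability at most $e^{-\epsilon_0S/5}$.

On $\mathcal K$, the gradients of (10) in $T$ and in $y$ have norm at most $C\beta$. A Cameron–Martin perturbation of $T^\perp$ of unit norm has size at most $\sqrt{\epsilon_0}$ on $\mathcal N$. Hence, on $\mathcal K$,
$$
\Xi\ \text{ is }C\sqrt S\text{-Lipschitz in }(w,y)\quad\text{and}\quad C\sqrt{\epsilon_0S}\text{-Lipschitz in }(\xi,T^\perp), \tag{11}
$$
where $C$ does not depend on $\epsilon_0$.

**The threshold:** Take $|y|^2=D$ for now. The field $T^\circ=\rho w+T^\perp$ is a copy of $T$. By (F2), the expected supremum over $\mathcal N$ of one of its coordinates is at most $C\sqrt k$. Again by (F2), there is an event $\mathcal K'\subset\mathcal K$ of probability at least $\frac12$, not depending on $(\beta,\tau)$, on which
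$$
|\xi|^2\le2k,\qquad \sup_{\mathcal N}|\langle y,T^\circ\rangle|\le C\sqrt{Dk},\qquad \sup_{\mathcal N}\big||T^\circ|-\sqrt D\big|\le C\sqrt k .
$$
Substitute (9) into (10), and differentiate at fixed $(\xi,w,T^\perp)$. On $\mathcal K'$, uniformly over $u\in\mathcal N$,
$$
\log\ell_\beta=\beta^2(\rho-\tfrac12)+o(S),\qquad \partial_\beta\log\ell_\beta=\beta(2\rho-1)+o(\sqrt S).
$$
Moreover, $\log\gamma_\tau(\sqrt\tau\xi+u)$ and its derivative in $\tau$ are $O(k)$. Both $\mathcal N$ and the smaller ball $\mathcal N/\sqrt{\log p}$ have log-volume $-S/2+o(S)$. On the smaller ball, $\rho=1-o(1)$.

It follows that $\Phi(\beta,\tau)=\mathbb E_*[\Xi\mid\mathcal K']$ satisfies
$$
\Phi=\tfrac12(\beta^2-S)+o(S),\qquad \partial_\tau\Phi=o(S),\qquad \partial_\beta\Phi\ge0.9\beta\ \text{ when }\beta^2\ge S/2 .
$$
Let $\beta_*(\tau)$ be its unique zero. It has the stated properties. In case (a) we have $\Phi\le-c\omega S$, and in cases (b) and (c) we have $\Phi\ge0.8\,\omega S$.

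By (11) and (F1), $\Phi$ is within $C\sqrt S$ of a median of $\Xi$. Moving $y$ by $b$ changes $\Xi$ on $\mathcal K$ by at most $Cb\sqrt S=o(\omega S)$. So in cases (a) and (b),
$$
\mathbb P_*\big(|\Xi-\Phi|\ge|\Phi|/2\big)\le e^{-c\omega^2k}. \tag{12}
$$

**Proof of (b):** We have $\mathbb E\min(L,1)=\mathbb E_*\min(1,1/L)$. Now use $L\ge e^\Xi$ and (12).

**Proof of (a):** We first bound the mass of the neighbors of $z^*$ outside $z^*+\mathcal N$. Integrating out $T^\perp(u)$ gives
$$
\mathbb E_*[\ell_\beta(z^*+u)\mid\xi,w]=\frac{\gamma_{1-\alpha^2\rho^2}(y-\alpha\rho T(z^*))}{\gamma(y)}
=\exp\Big(\frac{\beta^2}2\big[1-(1-\rho)^2\big]+\rho\cdot o(S)\Big).
$$
The second equality holds when $|\langle y,w\rangle|\le\sqrt{Dk}$ and $\big||w|-\sqrt D\big|\le\sqrt k$, which fails with probability at most $e^{-ck}$. There are two ranges of $u$.

- *$\rho(u)\le1/p$.* The exponent is $o(k)$. By a volume bound, the neighbors of any point have $P$-mass at most $(e/25)^{k/4}\le e^{-k/2}$.
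- *$\rho(u)>1/p$ and $u\notin\mathcal N$.* The exponent is at most $(\frac12-c)S$, because $\beta\le\beta_*$ and $1-\rho\ge\epsilon_0/3$. These points satisfy $|u|^2\le2k\log(p)/p$, so their $P$-mass is at most $e^{-S/2+o(S)}$.

Combine this with (12) and Markov's inequality. Except with $\mathbb P_*$-probability $e^{-c\omega^2k}$, we have $\int_{z\sim z^*}\ell_\beta\,dP\le e^{-c\omega k}$. Also $\mathbb P_*(L\le s)\le s$ for every $s>0$. Therefore
$$
\mathbb E[L_2/L]=\mathbb E_*\Big[L^{-1}\int_{z\sim z^*}\ell_\beta\,dP\Big]\le e^{-c\omega^2k}.
$$

For the second claim, let $R(z)=\alpha(y-\alpha T(z))/(1-\alpha^2)$ be the gradient of (10) in $T$. Given $T$, let $\tilde z$ be an independent copy of $z^*$. Since $\mathbb EL=1$, the Gaussian Poincaré inequality gives
$$
\mathbb E(\sqrt L-1)^2\le2\operatorname{Var}\sqrt L\le\tfrac12\mathbb E_*\big[\rho(z^*-\tilde z)\langle R(z^*),R(\tilde z)\rangle\big]\le CD\big(\mathbb E[L_2/L]+e^{-p/100}\big)^{1/2}.
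$$
The last step uses Hölder's inequality, the bound $\mathbb E_*|R(z^*)|^4\le CD^2$, and the fact that $\rho^2\le e^{-p/100}$ for non-neighbors. The right side is at most $e^{-cb^2}$.

**Proof of (c):** We have $L\le100$ with probability at least $0.99$, and
$$
\mathbb E\Big[\mathbf 1_{L\le100}\int_{\operatorname{Typ}(\beta,r)}\ell_\beta\,dP\Big]\le\mathbb P_*\big(\Xi\le5,\ z^*\in\operatorname{Typ}(\beta,r)\big). \tag{13}
$$
Fix $w_0\perp y$ with $|w_0|=\sqrt D$, and let $\Xi_0$ be the value of $\Xi$ at $w=w_0$. The conditional law of $\Xi$ given $w$ is invariant under rotations of $w$ that fix $y$.

With probability $0.99$, such a rotation brings $w$ within distance $C$ of $w_0$. By (11), the median of $\Xi_0$ is therefore within $C\sqrt S$ of $\Phi$. If $z^*\in\operatorname{Typ}(\beta,r)$, such a rotation brings $w$ within $Cr$ of $w_0$. Replacing it by $w_0$ then changes $\Xi$ on $\mathcal K$ by at most $Cr\sqrt S=o(\omega S)$.

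The variable $\Xi_0$ depends only on $(\xi,T^\perp)$, so the smaller Lipschitz constant in (11) applies to it. By (F1), the right side of (13) is at most
$$
C\exp(-c\,\omega^2S/\epsilon_0)+e^{-\epsilon_0S/5},
$$
with $c$ independent of $\epsilon_0$. For small $\epsilon_0$, and then small $\delta_0$, this is at most $e^{-11\omega^2S}$. Markov's inequality proves (c).

**Proof of (d):** Cover $\{|z|^2\le D\}$ by $(3\sqrt{bp})^k$ balls of radius $\sqrt{k/p}$. On each ball, the supremum of $\langle y,T\rangle/\sqrt D$ has mean at most $C\sqrt k$. By (F1) and a union bound, the overall supremum is at most $\sqrt{k\log(9bp)}+C\sqrt k$ with probability at least $0.9$. This is less than $\beta-r$ once $C_1\ge4/\delta_0$. ∎

## Appendix B. Auxiliary results for Theorem 1

### B.1 Proof of Lemma 3

The bound (6) holds in expectation over $T$ by Bernstein's inequality. It therefore holds with probability $1-o(1)$, after decreasing $c$. We work on the event (3).

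**Step 1: a statement uniform in the query.** Consider parameters $|y|^2=D$, $|h|\le B/10$ and $t\notin\mathcal W$, with $\beta=\beta(t)$ and $\tau=\tau(t)$. Given a union of balls $\mathcal B$, let
$$
\mathcal O=\{|z|\le B/2\}\setminus\mathcal B,
$$
and let $\hat P$ be the probability measure proportional to $\ell_\beta P$ on $\mathcal O$. We claim that, with probability $1-o(1)$, every choice of parameters admits a set $\mathcal B$ as in the lemma for which
$$
\begin{aligned}
(\hat P\otimes\hat P)(z\sim\tilde z)&\le e^{-ck^{0.9}}&&\text{if }t>3,\\
\hat P\big(\operatorname{Typ}(\beta,N^3)\cap\{|z|^2\le D\}\big)&\le e^{-ck^{0.9}}&&\text{if }t<3.
\end{aligned}\tag{14}
$$

First fix the parameters, and put $r=2N^3$. Call a value $\beta'$ *spread* if its $L_2$ is at most $e^{-ck^{0.9}}$ and the set $\operatorname{Typ}(\beta',r)\cap\{|z|\le B/2\}$ has mass at least $\frac12$ under $\ell_{\beta'}P$.

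If $\tau\ge\frac12$ and $\beta'\le(1-N^{-2})\beta_*(\tau)$, then $\beta'$ is spread with probability at least $0.9$. Indeed, Lemma 2(a) controls $L$ and $L_2$. The expected mass outside the set is the $\mathbb P_*$-probability that $z^*$ lies outside it, which is $o(1)$ by (9).

Using (5), define an event $\mathcal A$ of probability at least $\frac12$ in each of three cases.

1. If $t>3$, let $\mathcal A$ be the event that $\beta$ is spread.
2. If $t<3$ and $\beta^2\ge(1+\delta_0)S$, let $\mathcal A$ be the event in Lemma 2(d). This case includes all $t\le1$.
3. Otherwise $\beta=(1+\omega)\beta_*(\tau)$ with $N^{-2}\le\omega\le\delta_0$. Let $\mathcal A$ be the event that the conclusion of Lemma 2(c) holds and $\beta'=(1-\omega)\beta_*(\tau)$ is spread.

By (F1), except with probability $4e^{-k^2/4}$ we can write $T=T_0+\eta$, where $T_0\in\mathcal A$ and $\eta$ has Cameron–Martin norm at most $k$.

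Suppose that $z_1,\dots,z_n$ satisfy $|\eta(z_i)|>1$ and are pairwise more than $\sqrt{bk/p}$ apart. Then
$$
n\le\sum_i|\eta(z_i)|^2\le k^2\,\big\|\big(\rho(z_i-z_j)\big)_{ij}\big\|_{\rm op}\le k^2(1+ne^{-b/2}),
$$
so $n\le2k^2$. The balls around a maximal such family form a set $\mathcal B$ outside which $|T-T_0|\le1$.

On $\mathcal O$, passing from $T_0$ to $T$ changes $\log\ell_\beta$ by at most $C\sqrt D$, and changes the tolerance in $\operatorname{Typ}$ by at most $C$. Any two points of one ball are neighbors. So for a spread value, the mass of $\mathcal B$ computed with $T_0$ is at most $2k^2\sqrt{L_2}\le\frac14$. These observations give (14) in cases 1 and 2.

In case 3 we also need a lower bound on the total mass. The function $\log(\ell_\beta/\ell_{\beta'})$ is affine in $(\langle y,T\rangle,|T|^2)$ with bounded coefficients. Let $\alpha'=\beta'/\sqrt D$. On $\operatorname{Typ}(\beta',r)$, this function is within $Cr\sqrt D$ of its mean under $N(\alpha'y,(1-\alpha'^2)I)$. That mean is minus a Gaussian KL divergence, and equals
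$$
-(\tfrac12+o(1))(\beta-\beta')^2=-(2+o(1))\,\omega^2S .
$$
Hence $\int_{\mathcal O}\ell_\beta\,dP\ge e^{-3\omega^2S}$. Dividing the bound of Lemma 2(c) by this gives (14), since $\omega^2S\ge k^{0.9}$.

Finally, in each case take a net of mesh $k^{-3}$ in the variables $(y,h,(1+t)^{-1/2})$. It has at most $e^{CD\log k}$ points, so a union bound applies. Moving to the nearest net point changes $\log\ell_\beta$ and the tolerances by $O(1)$ on $\{|z|\le B/2\}$. In cases 1 and 3 the same is true of the log-density of $P$, and in case 2 the measure $P$ plays no role. This proves the claim.

**Step 2: distant queries.** By Lemma 1(a), $\nu\propto e^{U_0}N(m,\Sigma_t)$, where
$$
m=\Sigma(\Sigma+tI)^{-1}Y,\qquad \Sigma_t=t\Sigma(\Sigma+tI)^{-1}\preceq\min(t,1)I .
$$
If $|m|\ge B/10$, then
$$
\nu(\Gamma)\le e^{CB\sqrt D}\,e^{-(|m|-4\sqrt D)^2/2}\le e^{-|m|^2/4}, \tag{15}
$$
and (7) holds with $\mathcal B$ empty.

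**Step 3: the remaining queries.** Let $|m|<B/10$. Put
$$
q=\frac{Y_x}{\sigma^2+t},\qquad y=\frac{\sqrt D\,q}{|q|},\qquad h=\frac{Y_z}{1+t},
$$
with $y$ any vector of norm $\sqrt D$ if $q=0$. Take $\mathcal B$ from Step 1, and let $\Omega=\{z\in\mathcal O,\ |x|\le B/2\}$. Then $\Omega\supset\Gamma'$.

Let $\tilde\nu$ be the posterior under $\tilde\mu$. The measures $\nu$ and $\tilde\nu$ are proportional on $\Omega$, so it suffices to prove (7) for $\tilde\nu(\cdot\mid\Omega)$. Under $\tilde\nu$, given $z$, we have
$$
g=m_z+\sqrt{1-\lambda}\,w,\qquad m_z=\sigma q-\lambda aT(z)/\sigma,\qquad \lambda=\frac{\sigma^2}{\sigma^2+t},
$$
with $w$ standard Gaussian. For $z\in\mathcal O$, the event $|x|\le B/2$ has conditional probability at least $\frac12$.

Call $z$ *live* if $\Gamma$ has conditional probability above $e^{-N^4/20}$. Points that are not live contribute at most $2e^{-N^4/20}$ to $\tilde\nu(\Gamma\mid\Omega)$. We may therefore assume that a live point exists.

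For a live $z$, the event $\Gamma$ must meet the event
$$
\big||w|^2-D\big|\le N^2\sqrt D,\qquad |\langle w,m_z\rangle|\le N^2|m_z|,\qquad |\langle w,T\rangle|\le N^2|T| .
$$
It follows that $|m_z|\le3\sqrt D$. Moreover, up to errors $O(N^2\sqrt D)$, we have $|m_z|^2=\lambda D$, $\langle m_z,T\rangle=0$ and $|T|^2=D$. Up to errors of the same order,
$$
|q|^2=\frac{(1+t)D}{(\sigma^2+t)^2},\qquad \langle q,T(z)\rangle=\frac{aD}{\sigma^2+t}. \tag{16}
$$

The $z$-marginal of $\tilde\nu$ is proportional to
$$
\exp\Big(a\langle q,T\rangle-\frac{a^2|T|^2}{2(\sigma^2+t)}\Big)P .
$$
Replacing $q$ by $\sqrt{1+t}\,y/(\sigma^2+t)$ makes this proportional to $\ell_\beta P$. By (16), the replacement moves $q$ by at most $CND^{1/4}$, so it changes the exponent on $\mathcal O$ by at most $k^{0.8}$. Thus the $z$-marginal of $\tilde\nu(\cdot\mid\Omega)$ is at most $2e^{2k^{0.8}}\hat P$.

If $t<3$, then (16) also shows that every live point lies in $\operatorname{Typ}(\beta,N^3)\cap\{|z|^2\le D\}$. In both ranges of $t$, the bound (7) now follows from (14). ∎

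### B.2 Proof of Lemma 4

**Regularity:** The argument for (3) shows that, with probability at least $1-e^{-k}$,
$$
\|\partial_u^jG(z')\|_{\rm op}\le b^Ck^{-j/2}\qquad\text{for }|z'|\le2\sqrt D,\ |u|=1,\ j\le2. \tag{17}
$$
On $\{|z|\le2\sqrt D\}$, the map $F$ is then $b^C$-Lipschitz, and $|\partial_u^2F|\le b^C/\sqrt k$. By (3), we have $|\nabla\theta|\le b^C/N^2$ and $\|\nabla^2\theta\|_{\rm op}\le b^C/N^4$. Hence
$$
\|\nabla^2U\|_{\rm op}\le b^C,\qquad \sup U+\sup|\nabla U|^2\le M:=b^CN^3 .
$$
The moment bound follows from (F3) and the bounds on $|U_0|$ and $U$.

By Lemma 1(b) and (F4), it suffices to prove the remaining claims for $\bar\pi\propto e^U\gamma$, in the coordinates $(z,g)$. Below, expectations and entropies refer to $\bar\pi$, and $\mathcal E(f)=\mathbb E|\nabla f|^2$. Applying the Gaussian LSI to $fe^{U/2}$ gives
$$
\operatorname{Ent}(f^2)\le4\mathcal E(f)+M\,\mathbb Ef^2. \tag{18}
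$$

For a closed set $E$, let $\mathsf c_E$ and $\mathsf s_E$ be the cosine and sine of $\frac\pi2\min\{1,\operatorname{dist}(\cdot,E)/\sqrt N\}$. Then
$$
\mathcal E(f\mathsf c_E)+\mathcal E(f\mathsf s_E)\le\mathcal E(f)+\tfrac3N\,\mathbb Ef^2. \tag{19}
$$

**Step 1: the rare region.** Let
$$
\mathcal G=\big\{|z|^2\le D/4,\ \ \max_j|s_j|\le N^2\sqrt D/4,\ \ \|G^\top G-I\|_{\rm op}\le N^{-4}\big\}.
$$
By (6), (F2) and Markov's inequality, $\gamma(\mathcal G^c)\le e^{-cN^4}$ except with probability $e^{-2N}$ over $G$. Since $M=o(N^4)$, a bound of the same form holds for $\bar\pi(\mathcal G^c)$.

If $f$ vanishes on $\mathcal G$, Jensen's inequality gives $\operatorname{Ent}(f^2)\ge cN^4\,\mathbb Ef^2$. By (18), it follows that $\mathcal E(f)\ge cN^4\,\mathbb Ef^2$.

**Step 2: an unfinished chain.** Let $\mathcal G_j$ be the closed $j\sqrt N$-neighborhood of $\mathcal G$. On $\mathcal G_3$ we have $\theta=1$ and $\|G^\top G-I\|_{\rm op}\le2N^{-4}$. Define
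$$
\mathcal C=\mathcal G_1\cap\{F\in[3N,5N]^N\},\qquad \mathbf m=F-\nabla H(F).
$$
We claim that $|\mathbf m|\ge N$ whenever $F\notin[3N,5N]^N$. Let $i$ be the first offending index, and put $s=F_i/N$. Then $\psi(F_{i-1}/N)=1$.

- If $s<3$, then $\mathbf m_i/N\le s-\phi'(s)\le-1$, because $\psi'$ and $\phi$ are nonnegative.
- If $s>5$, then $\psi'(s)=0$, so $\mathbf m_i/N\ge s-4\ge1$.

Let $f$ be supported in $\mathcal G_1$ and vanish on $\mathcal C$. Put $\mathbf a=G\mathbf m/2$. Expand $\mathbb E|\nabla_vf-f\mathbf a|^2\ge0$ and integrate by parts in $v$. This gives
$$
\mathcal E(f)\ge\mathbb E\Big[f^2\big(\langle\mathbf a,\,v-G\nabla H\rangle-|\mathbf a|^2-\operatorname{div}_v\mathbf a\big)\Big].
$$
On $\mathcal G_1$, the first term in the bracket is at least $\frac12|\mathbf m|^2-|\mathbf m|$. We also have $|\mathbf a|^2\le(\frac14+o(1))|\mathbf m|^2$ and $|\operatorname{div}_v\mathbf a|\le CN$. Hence $\mathcal E(f)\ge cN^2\,\mathbb Ef^2$.

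Now let $f$ be any function vanishing on $\mathcal C$. Apply this bound to $f\mathsf c_{\mathcal G}$ and Step 1 to $f\mathsf s_{\mathcal G}$. Using (19) and then (18), we obtain
$$
\mathbb Ef^2\le CN^{-2}\,\mathcal E(f),\qquad \operatorname{Ent}(f^2)\le b^CN\,\mathcal E(f). \tag{20}
$$
Let $\mathcal C^+$ be the closed $\sqrt N$-neighborhood of $\mathcal C$. Taking $f=\mathsf s_{\mathcal C}$ in (20) gives $\bar\pi(\mathcal C^+)\ge1-C/N^3$. On $\mathcal C^+$ we have $\theta=1$ and $F\in[2N,6N]^N$. This proves the claim about $\mathcal S$.

**Step 3: a finished chain.** On $\mathcal C^+$ we have $U=\text{const}+4N\langle v,G\mathbf 1\rangle$. Let $\pi_*$ be the image of $\gamma$ under the shift
$$
v\mapsto v+4N\,G(\Pi z')\mathbf 1,
$$
where $\Pi$ is the projection onto the ball of radius $\sqrt D$. By (17), this shift is a $2$-Lipschitz map of $(z,g)$. So $\pi_*$ has LSI constant at most $4$.

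On $\mathcal C^+$, the ratio $\bar\pi/\pi_*$ is proportional to $\exp(8N^2|G\mathbf 1|^2)$. It therefore lies in an interval $[c_*,2c_*]$. Since $\bar\pi(\mathcal C^+)\ge\frac12$, we have $c_*\ge\frac14$.

Let $f$ be supported in $\mathcal C^+$ with $\pi_*(f)=0$. The Poincaré inequality for $\pi_*$ gives $\mathbb Ef^2\le8\mathcal E(f)$. Moreover,
$$
\operatorname{Ent}(f^2)\le2c_*\,\pi_*\Big(f^2\log_+\frac{4f^2}{\pi_*(f^2)}\Big)\le Cc_*\big(\operatorname{Ent}_{\pi_*}(f^2)+\pi_*(f^2)\big)\le C\,\mathcal E(f).
$$

**Step 4: gluing.** Given a general $f$, subtract a constant so that $\pi_*(f\mathsf c_{\mathcal C})=0$. Apply Step 3 to $f\mathsf c_{\mathcal C}$ and (20) to $f\mathsf s_{\mathcal C}$. By (19),
$$
\mathbb Ef^2\le C\mathcal E(f)+\tfrac CN\,\mathbb Ef^2 .
$$
Thus $\mathbb Ef^2\le C\mathcal E(f)$, which proves the Poincaré inequality. Entropy is subadditive, so the same decomposition gives $\operatorname{Ent}(f^2)\le b^CN\mathcal E(f)$. Rothaus's lemma in (F4) restores the subtracted constant. ∎

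### B.3 Proof of Lemma 5

Let $H_j$ be the sum of the first $j$ terms of $H(F)$. It is $\mathcal F_j$-measurable. Each term of $H$ lies in $[0,CN^2]$, and term $i+1$ vanishes when $F_i\le N$. We use $m$ and $\Sigma_t$ from Appendix B.1.

**Small noise:** Suppose that $t\le e^{-10b}$. Up to a factor that does not depend on $G$,
$$
(e^U\mu*\gamma_t)(Y)=\mathbb E\exp\big((U_0+U)(m+\Sigma_t^{1/2}W)\big).
$$
On the event (17), the gradient and Hessian of $U_0+U$ are bounded by $k$. Thus $U(m)$ and $\nabla U(m)$ determine $\mathsf A$ to within $k^C\sqrt t\le e^{-4b}$.

Both vanish if $m\notin\Gamma$. If $m\in\Gamma$, then $F_i(m)<N$ for all $i>j$, except with probability $Ne^{-N^2/4b}$. On that event $U=\theta H_{j+1}$ near $m$, which defines $\hat{\mathsf A}$.

**Reduction to posterior integrals:** Suppose now that $t>e^{-10b}$. Condition on $\mathcal F_j$, and let $\nu,\mathcal B,\Gamma'$ be as in Lemma 3. Put
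$$
I=\nu(e^U)\ge1,\qquad J=\nu\big(e^U(X-m)\big).
$$
By (1),
$$
\mathsf A=\Big(\log\mu_t(Y)+\log I,\ \ \frac{m+J/I-Y}{t}\Big),
$$
and $|J/I|\le k$ by (F3). It thus suffices to approximate $\nu(e^Uf)$ to within $e^{-20b}I$, where $f$ is $1$ or a coordinate of $X-m$.

If $|m|\ge B/10$, then (15) allows us to replace $e^U$ by $1$. Otherwise $|f|\le k$ on $\Gamma$. Outside $\Gamma$ we have $e^U=1$, so two regions remain.

**The balls:** On $\Gamma\setminus\Gamma'$, replace $e^U$ by $e^{\theta H_{j+1}}$. In each ball that meets $\{|z|^2\le D\}$, pick a point $z_0$ of the intersection. Except with probability $2k^2Ne^{-N^2/16b}$, we have $F_i(z_0)\le N/2$ for every such $z_0$ and every $i>j$.

For $z$ in the same intersection, the differences $F_i(z)-F_i(z_0)$ are independent centered Gaussians. Their variance is at most $Cb^4/p\le1/b$. Let $K(z)$ count the indices $i>j$ for which the difference exceeds $N/2$. On the event above,
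$$
0\le e^U-e^{\theta H_{j+1}}\le e^{\theta H_j}\,e^{CN^2}\big(e^{CN^2K(z)}-1\big).
$$
The right side has conditional expectation at most
$$
e^{\theta H_j}e^{CN^2}\Big[\big(1+e^{CN^2-bN^2/8}\big)^N-1\Big]\le e^{\theta H_j}e^{-N^2}.
$$
Since $\nu(e^{\theta H_j})\le I$, Markov's inequality bounds the error by $ke^{-N^2/2}I$, except with probability $e^{-N^2/2}$.

**The spread part:** On $\Gamma'$, replace $e^U$ by $\bar w=\mathbb E[e^U\mid\mathcal F_j]$. Take $X,\tilde X\in\Gamma$ with $z\not\sim\tilde z$. For $i>j$, the covariance of $F_i(z)$ and $F_i(\tilde z)$ has absolute value at most $2be^{-b^2/200}$.

Regard $\mathbb E[e^{U(X)+U(\tilde X)}\mid\mathcal F_j]$ as a function of this common covariance. By Gaussian integration by parts, its derivative is
$$
\mathbb E\Big[e^{U(X)+U(\tilde X)}\,\theta(X)\theta(\tilde X)\sum_{i>j}\partial_iH(F(z))\,\partial_iH(F(\tilde z))\ \Big|\ \mathcal F_j\Big].
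$$
Its logarithmic derivative is therefore at most $CN^3$ in absolute value. Hence it equals $(1\pm e^{-cb^2})\,\bar w(X)\bar w(\tilde X)$.

For neighboring pairs, we use (7) and the bound $U\le CN^3$. With $\bar I=\nu(\bar w\mathbf 1_{\Gamma'})$, we obtain
$$
\operatorname{Var}\big(\nu(e^Uf\mathbf 1_{\Gamma'})\mid\mathcal F_j\big)\le k^2\big(e^{-cb^2}\bar I^2+e^{CN^3-cN^4}\big).
$$
By Chebyshev's inequality, all the errors are at most $e^{-30b}\max(\bar I,1)$, except with probability $e^{-5b}$. The case $f=1$ then gives $\max(\bar I,1)\le2I$.

Both replacements are $\mathcal F_{j+1}$-measurable, and the failure probabilities sum to less than $e^{-4b}$. ∎

## Appendix C. Standard facts

**(F1) Gaussian concentration** (Ledoux, 2001). Let $\mathcal A$ have Gaussian measure at least $\frac14$. Its enlargement by the Cameron–Martin ball of radius $s$ has measure at least $1-4e^{-s^2/4}$. Hence, if $f$ is $\lambda$-Lipschitz in that norm on a set $\mathcal K$ of measure at least $\frac34$, then
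$$
\mathbb P\big(\mathcal K\cap\{|f-\operatorname{med}f|>\lambda s\}\big)\le8e^{-s^2/4}.
$$
The supremum of a centered Gaussian process with variances at most $1$ exceeds its mean by $s$ with probability at most $e^{-s^2/2}$.

**(F2) Suprema and random matrices** (Vershynin, 2018).

- The expected supremum of a centered Gaussian process is at most $C\int_0^\infty\sqrt{\log\mathsf N(\epsilon)}\,d\epsilon$, where $\mathsf N(\epsilon)$ is the covering number in its canonical metric.
- If $T$ has $D$ i.i.d. centered Gaussian coordinates of unit variance, then $\mathbb E\sup\big||T|-\sqrt D\big|\le C(1+\mathbb E\sup T_1)$.
- If $G$ is an $n\times N$ matrix with i.i.d. $N(0,1/n)$ entries and $C\sqrt{N/n}\le\epsilon\le1$, then $\|G^\top G-I\|_{\rm op}\le\epsilon$ except with probability $2e^{-c\epsilon^2n}$.

**(F3) Gaussian functional inequalities** (Bakry, Gentil and Ledoux, 2014). The measure $\gamma$ has Poincaré and LSI constants equal to $1$. If $\Sigma\preceq I$, a probability measure with density at most $e^M$ relative to $N(m,\Sigma)$ is within $\sqrt{2M}$ of it in the $2$-Wasserstein distance.

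**(F4) Stability** (Bakry, Gentil and Ledoux, 2014). The Poincaré constant of a product is the largest among its factors, and the same holds for the LSI constant. Either constant grows by a factor of at most $\lambda^2$ under a $\lambda$-Lipschitz map. It grows by a factor of at most $\sup\varphi/\inf\varphi$ under reweighting by a positive function $\varphi$. Finally, Rothaus's lemma states that
$$
\operatorname{Ent}((f+a)^2)\le\operatorname{Ent}(f^2)+2\,\mathbb Ef^2\qquad\text{for every }a\in\mathbb R .
$$
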